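\documentclass[11pt, twoside, leqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\allowdisplaybreaks

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\wM}{\widetilde{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Parabolic Muckenhoupt Weights\\
without the Monotone Geodesic Property
\footnotetext{\hspace{-0.35cm} 2020 {\it Mathematics Subject Classification}.
Primary 42B25; Secondary 46E36, 30L99.\endgraf
{\it Key words and phrases.} space of homogeneous type, parabolic Muckenhoupt
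weight, time lag, chain property, weighted norm inequality.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
Kinnunen, Myyryl\"ainen, Yang, and Zhu characterized the weighted boundedness
of parabolic maximal operators with time lag on spaces of homogeneous type
having the monotone geodesic property. We determine exactly on which spaces
their theorem holds and what replaces it on all the others. If time scales as
the $p$th power of distance, then the theorem holds if and only if any two
points are joined by a chain of boundedly many steps whose $p$th powers add up
to at most half of the $p$th power of their distance. This condition is also
equivalent to the coincidence of the classes $A_q^+(\gamma)$ for one pair of
lags, and to their self-improving property for one lag. On an arbitrary space,
with quasi-triangle constant $K_0$, the $A_q^+(\gamma)$ condition implies the
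strong-type inequality for the uncentered operator with any lag greater than
$K_0^p\gamma$, and this range is optimal. Thus, on every doubling metric measure
space and for every weight, the Muckenhoupt condition, the weak type, and the
strong type are equivalent for all time lags but at most one. Examples show that
the exceptional lag does occur.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

Weighted norm inequalities for maximal operators are a basic tool both in
harmonic analysis and in regularity theory. Muckenhoupt \cite{m1972} showed that
the $A_q$ condition is equivalent to the weak-type, and also to the strong-type,
weighted inequality for the Hardy--Littlewood maximal operator. This theorem
requires no connectivity of the underlying space. It holds on the spaces of
homogeneous type of Coifman and Weiss \cite{cw1971}; see Calder\'on
\cite{c1976}.

The one-sided analogue on $\rr$ is due to Sawyer \cite{s1986}; for versions in
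higher dimensions, see \cite{b2011,fmo2011,lo2010}. Motivated by the parabolic
Harnack inequalities of Moser \cite{m1964} and Trudinger \cite{t1968}, Kinnunen
and Saari \cite{ks2016} introduced the class $A_q^+(\gamma)$ of weights
$\omega$ on $\rr^{n+1}$ such that
\begin{align*}
\sup_R\left[\frac1{|R^-(\gamma)|}\int_{R^-(\gamma)}\omega\right]
\left[\frac1{|R^+(\gamma)|}\int_{R^+(\gamma)}\omega^{1-q'}\right]^{q-1}<\infty.
\end{align*}
Here $R^\pm(\gamma)$ are the upper and the lower parts, separated by a time lag
$\gamma$, of a space-time cylinder whose height scales as the $p$th power of its
radius, $p\in(1,\infty)$. They characterized this class by the weighted
boundedness of a centered forward-in-time maximal operator $M^{\gamma+}$. The
uncentered operator $\wM^{\gamma+}$ was studied by Kinnunen and Myyryl\"ainen
\cite{km2024}. For later developments on $\rr^{n+1}$, we refer to
\cite{cm2024,kyy2026,kyyz2024}.

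Kinnunen, Myyryl\"ainen, Yang, and Zhu \cite{kmyz} extended the theory to
$X\times\rr$, where $(X,\rho,\mu)$ is a space of homogeneous type with the
monotone geodesic property. Their characterization \cite[Theorem 6.8]{kmyz} says
that, for any $\gamma_1,\gamma_2,\gamma_3\in(0,1)$,
\begin{align}\label{main}
\omega\in A_q^+(\gamma_1)
\iff T^{\gamma_2+}\colon L^q(\omega)\to L^{q,\infty}(\omega)
\iff T^{\gamma_3+}\colon L^q(\omega)\to L^q(\omega),
\end{align}
where $T^{\gamma+}$ is a variant of $M^{\gamma+}$ built on dyadic cubes or, for
small lags, $M^{\gamma+}$ itself. They also proved that $A_q^+(\gamma)$ does not
depend on $\gamma\in(0,1)$ and is self-improving in $q$
\cite[Theorems 4.1 and 6.6]{kmyz}, and they observed that a condition on chains
of balls can take the place of the monotone geodesic property
\cite[Remark 4.6(ii)]{kmyz}. To our knowledge, no necessary geometric condition
has been found, and no counterpart of \eqref{main} is known on general spaces.

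This article settles both points. First, for any $p\in(0,\infty)$, we prove that
\eqref{main} holds \emph{if and only if} there exists $N\in\nn$ such that any
$x,y\in X$ are joined by points $x=x_0,x_1,\dots,x_N=y$ satisfying
\begin{align}\label{chain}
\sum_{i=1}^N\rho(x_{i-1},x_i)^p\le\frac12\,\rho(x,y)^p.
\end{align}
There is no intermediate behavior. If \eqref{chain} fails, then the classes
$A_q^+(\gamma)$, $\gamma\in(0,1)$, are pairwise distinct and none of them is
self-improving. Second, on \emph{every} space of homogeneous type, with
quasi-triangle constant $K_0$, we prove that
\begin{align}\label{univ}
\big\|\wM^{\gamma'+}\big\|_{L^q(\omega)\to L^q(\omega)}
\le C\,[\omega]_{A_q^+(\gamma)}^{1/(q-1)}
\quad\text{whenever}\quad K_0^p\gamma<\gamma'<1.
\end{align}
For every $K_0\ge1$, even the weak type can fail at $\gamma'=K_0^p\gamma>0$.

On Euclidean spaces, Lerner and Ombrosi \cite{lo2010} and Berkovits \cite{b2011}
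deduced bounds for operators with a lag from a condition without one. In
\eqref{univ} the condition itself has a lag and, for a metric, the loss is
arbitrarily small. The exponent $1/(q-1)$ is the one in Buckley's theorem
\cite{b1993}.

The article is arranged in five further sections.

In Section \ref{s2}, we name \eqref{chain} the $p$-chain property, compare it
with the monotone geodesic property (see Lemma \ref{chainlem} and Remark
\ref{examples} below), and fix dyadic cubes in $X\times\rr$.

In Section \ref{s3}, we define the weight classes and the operators, and we show
how to stack a sequence of weights in time (see Lemma \ref{stack} below).

In Section \ref{s4}, we prove \eqref{univ} and a self-improving property with
the same loss of lag (see Theorem \ref{thmA} below). On metric spaces this
decides the boundedness for all lags but one (see Corollary \ref{cor} below).

In Section \ref{s5}, we characterize the spaces on which \eqref{main} holds (see
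Theorem \ref{thmB} below). The sufficiency of \eqref{chain} comes from a
chaining argument of the kind used in \cite{km2024,kmyz,ks2016}. The main point
is the necessity, for which we build extremal weights from a chain distance.

In Section \ref{s6}, we show that the range in \eqref{univ} is optimal and that,
at the exceptional lag, the Muckenhoupt condition, the weak type, and the strong
type are in general three different conditions (see Theorem \ref{thmC} below).

\section{Spaces of Homogeneous Type and the $p$-Chain Property}\label{s2}

This section contains the geometric preliminaries. We write $f\lesssim g$ if
$f\le Cg$ with $C$ depending only on the fixed parameters, and $f\approx g$ if
$f\lesssim g\lesssim f$. We let $q':=q/(q-1)$. The average of $f$ over $E$ is
denoted by $\av fE$, and $\omega(E):=\int_E\omega$. An exponent
$p\in(0,\infty)$ is fixed throughout.

\begin{definition}
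A \emph{space of homogeneous type} $(X,\rho,\mu)$ consists of a set $X$, a
symmetric function $\rho\colon X\times X\to[0,\infty)$ which vanishes exactly on
the diagonal and satisfies
$$\rho(x,y)\le K_0[\rho(x,z)+\rho(z,y)]$$
for some $K_0\ge1$, and a measure $\mu$ such that the balls
$B(x,l):=\{y:\rho(x,y)<l\}$ satisfy
$0<\mu(B(x,2l))\le C_\mu\,\mu(B(x,l))<\infty$. We let $n:=\log_2C_\mu$.
\end{definition}

As in \cite{kmyz}, we assume that balls are open and that $\mu$ is Borel
regular. The space may be bounded and may have atoms. We equip $Z:=X\times\rr$
with the product $\lambda$ of $\mu$ and the Lebesgue measure, and with
$$d((x,t),(y,s)):=\max\{\rho(x,y),|t-s|^{1/p}\}.$$
Then $(Z,d,\lambda)$ is a space of homogeneous type with quasi-triangle constant
$K:=\max\{K_0,2^{1/p}\}$. Its balls are denoted by $B_d(z,l)$. The Lebesgue
differentiation theorem holds on $Z$, and the uncentered Hardy--Littlewood
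maximal operator $M_{\rm HL}$ of $Z$ is bounded on $L^q(\lambda)$ for
$q\in(1,\infty)$.

\begin{definition}
The space $X$ has the \emph{$p$-chain property} if there exists $N\in\nn$ such
that, for any $x,y\in X$, there exist points $x=x_0,\dots,x_N=y$, not
necessarily distinct, which satisfy \eqref{chain}.
\end{definition}

The \emph{monotone geodesic property} \cite[Definition 2.4]{kmyz} asks for a
constant $\widetilde K$ such that, whenever $0<s\le\rho(x,y)$, there is a finite
chain from $x$ to $y$ with $\rho(x_{i-1},x_i)\le\widetilde Ks$ and
$\rho(x_i,y)\le\rho(x_{i-1},y)-s$ for each $i$.

\begin{lemma}\label{chainlem}
\begin{enumerate}
\item[\rm(i)] The $p$-chain property is unchanged if $1/2$ in \eqref{chain} is
replaced by any $\eta\in(0,1)$, or if $\rho$ is replaced by a comparable
quasi-metric.
\item[\rm(ii)] There exists $p_X\in[0,\infty]$ such that $X$ has the $p$-chain
property if and only if $p>p_X$.
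\item[\rm(iii)] The monotone geodesic property implies the $p$-chain property
for any $p>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Refining each step of a chain by a new chain and iterating, we pass from $N$
steps and ratio $\eta$ to $N^k$ steps and ratio $\eta^k$. This gives (i).

If $\sum_{i=1}^Nt_i^p\le1/2$ with $t_i\ge0$, then $\sum_it_i^r\le1/2$ for $r>p$
and, by the H\"older inequality, $\sum_it_i^r\le N^{1-r/p}2^{-r/p}$ for $r<p$.
The last bound is less than $1$ for $r$ near $p$, so (ii) follows from (i).

For (iii), take $s:=\rho(x,y)/N$. The resulting chain has at most $N$ steps,
and the sum in \eqref{chain} is at most $\widetilde K^pN^{1-p}\rho(x,y)^p$. It
remains to choose $N$ large.
\end{proof}

\begin{remark}\label{examples}
\begin{enumerate}
\item[(i)] A quasiconvex metric space with more than one point has $p_X=1$, and
$(\rr^m,|x-y|^\alpha)$ has $p_X=1/\alpha$. An ultrametric space with more than
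one point has $p_X=\infty$.
\item[(ii)] Murugan \cite[Theorem 1.6]{mu2020} considered metric measure
Dirichlet spaces satisfying volume doubling, and the Poincar\'e inequality and
the capacity upper bound with scale function $l^p$. He showed that $x$ and $y$
are then joined by at most $C[\rho(x,y)/\varepsilon]^{p/2}$ steps shorter than
$\varepsilon$, for any $\varepsilon\le\rho(x,y)$. Hence all these spaces have
the $p$-chain property.
\item[(iii)] The bound on the number of steps matters. Let $p>1$, $X:=\rr$, and
$\rho(x,y):=\min\{|x-y|,|x-y|^{1/p}\}$. For fixed $x$ and $y$, the least number
$N(x,y,r)$ of steps shorter than $r$ from $x$ to $y$ satisfies
$N(x,y,r)r^p\to0$ as $r\to0$. But $\rho(x,y)^p\ge|x-y|-1$, so the $p$-chain
property fails. By Theorem \ref{thmB}, the limit condition in
\cite[Remark 4.6(ii)]{kmyz} therefore has to be understood uniformly in
location and scale.
\end{enumerate}
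\end{remark}

The next lemma is \cite[Theorem 2.2]{hk2012} applied to $Z$.

\begin{lemma}\label{dyadic}
There exist $\delta\in(0,1/(2K)]$, $0<c_1\le C_1<\infty$, and countable Borel
partitions $\mathcal D_k$, $k\in\zz$, of $Z$ such that $\mathcal D_{k+1}$
refines $\mathcal D_k$ and each $Q\in\mathcal D_k$ has a point $z_Q$ with
$B_d(z_Q,c_1\delta^k)\subset Q\subset B_d(z_Q,C_1\delta^k)$.
\end{lemma}

A cube $Q\in\mathcal D_k$ is always labelled by its generation $k(Q):=k$. We let
$\ell_Q:=C_1\delta^{k(Q)}$ and $Q^*:=B_d(z_Q,2K\ell_Q)$, and we write
$S\preceq P$ if $S\subset P$ and $k(S)\ge k(P)$. The quasi-triangle inequality
and $2K\delta\le1$ give
\begin{align}\label{nest}
B_d(z_S,\ell_P)\subset P^*\quad\text{and}\quad S^*\subset P^*
\qquad\text{whenever }S\preceq P.
\end{align}
By the doubling condition, a ball of radius comparable to $\delta^k$ meets
boundedly many cubes of $\mathcal D_k$, and their measures are comparable to
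that of the ball.

\section{Parabolic Muckenhoupt Weights and Maximal Operators}\label{s3}

We now define the objects under study and collect their elementary properties.
A \emph{weight} is a measurable function $\omega$ on $Z$ with
$0<\omega<\infty$ almost everywhere. Given $q\in(1,\infty)$, we write
$\sigma:=\omega^{1-q'}$ and, for sets $E,F$ of finite positive measure,
$$a_q(E,F):=a_q(\omega;E,F):=\av\omega E\,\av\sigma F^{q-1}\in(0,\infty].$$

\begin{definition}
Let $q\in(1,\infty)$ and $\gamma\in[0,1)$. The lower and the upper parts of the
\emph{parabolic cylinder} $R=R(x,t,l):=B_d((x,t),l)$ are
\begin{align*}
R^-(\gamma)&=R^-(x,t,l,\gamma):=B(x,l)\times(t-l^p,t-\gamma l^p),\\
R^+(\gamma)&=R^+(x,t,l,\gamma):=B(x,l)\times(t+\gamma l^p,t+l^p).
\end{align*}
A weight $\omega$ belongs to $A_q^+(\gamma)$ if
$[\omega]_{A_q^+(\gamma)}:=\sup_Ra_q(R^-(\gamma),R^+(\gamma))<\infty$. The
\emph{centered} and the \emph{uncentered parabolic maximal operators} are
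$$M^{\gamma+}f(x,t):=\sup_{l>0}\av{|f|}{R^+(x,t,l,\gamma)}
\quad\text{and}\quad
\wM^{\gamma+}f(z):=\sup_{R^-(\gamma)\ni z}\av{|f|}{R^+(\gamma)}.$$
\end{definition}

An operator is \emph{of weak type} if it is bounded from $L^q(\omega)$ to
$L^{q,\infty}(\omega)$, and \emph{of strong type} if it is bounded on
$L^q(\omega)$. All upper bounds for $M^{\gamma+}f$ below are proved through
measurable majorants, so its measurability plays no role.

The class $A_q^+(\gamma)$ increases with $\gamma$, by inclusion of sets, and
with $q$, by the H\"older inequality. If $\omega\in A_q^+(\gamma)$, then
$\omega$ and $\sigma$ are integrable on bounded sets, and
$[\omega]_{A_q^+(\gamma)}\ge1$ by the Lebesgue differentiation theorem.

\begin{lemma}\label{basic}
Let $q\in(1,\infty)$, let $\omega$ be a weight, and let $E,F,G$ have finite
positive measure.
\begin{enumerate}
\item[\rm(i)] $a_q(E,G)\le a_q(E,F)\,a_q(F,G)$.
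\item[\rm(ii)] If $T$ is of weak type with norm $W$ and $Tf\ge c\av fF$ on $E$
for any $f\ge0$, then $a_q(E,F)\le(W/c)^q\lambda(F)/\lambda(E)$. In particular,
the weak type of $\wM^{\gamma+}$ implies $\omega\in A_q^+(\gamma)$.
\item[\rm(iii)] If $2\gamma<\gamma'<1$, then
$M^{\gamma'+}f\lesssim\wM^{\gamma+}f$. If $(2K_0)^p\gamma\le\gamma'<1$, then
$\wM^{\gamma'+}f\lesssim M^{\gamma+}f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The right-hand side of (i) equals $a_q(E,G)a_q(F,F)$, and $a_q(F,F)\ge1$ by the
H\"older inequality.

For (ii), let $F_j:=F\cap\{\sigma\le j\}$. Testing with $f:=\sigma\one_{F_j}$
gives $\omega(E)\sigma(F_j)^{q-1}\le(W/c)^q\lambda(F)^q$. Now let $j\to\infty$.

If $2\gamma<\gamma'$ and $R:=R(x,t+(\gamma'-\gamma)l^p,l)$, then
$(x,t)\in R^-(\gamma)$ and $R^+(x,t,l,\gamma')\subset R^+(\gamma)$. If
$(2K_0)^p\gamma\le\gamma'$ and $(y,s)\in R^-(x,t,l,\gamma')$, then
$R^+(x,t,l,\gamma')\subset R^+(y,s,2^{1+1/p}K_0l,\gamma)$. In both inclusions
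the two sets have comparable measures, which proves (iii).
\end{proof}

Our counterexamples use the following construction. For $k\in\nn$, let $I_k$ be
a bounded interval of the form $[a,b)$ with $b-a\ge1$, and let $\omega_k$ be a
weight such that $\omega_k$ and $1/\omega_k$ are bounded on $X\times I_k$.
Choose $t_k$ so that the intervals $J_k:=I_k+t_k$ tile $[0,\infty)$ from left to
right. Let
$$\omega(x,t):=1\ \text{ for }t<0
\qquad\text{and}\qquad
\omega(x,t):=c_k\,\omega_k(x,t-t_k)\ \text{ for }t\in J_k,$$
where the constants $c_k>0$ are chosen successively so that the infimum of
$\omega$ on $X\times J_k$ is at least its supremum over all earlier times. We
call $\omega$ a \emph{stacking} of the weights $\omega_k$.

\begin{lemma}\label{stack}
Any stacking satisfies
$[\omega]_{A_q^+(\gamma)}\le2^q\sup_k[\omega_k]_{A_q^+(\gamma)}$.
\end{lemma}

\begin{proof}
Let $R:=R(x,t,l)$. If $t<0$, then $a_q(R^-(\gamma),R^+(\gamma))\le1$. Suppose
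that $t\in J_k$. Let $m_0$ and $m_1$ be the infimum and the supremum of $\omega$
on $X\times J_k$, and let $v(y,s):=c_k\omega_k(y,s-t_k)$,
$\alpha:=\av v{R^-(\gamma)}$, and $\beta:=\av{v^{1-q'}}{R^+(\gamma)}^{q-1}$. We
have $\omega\le\min\{v+m_0,m_1\}$ on $R^-(\gamma)$ and
$\sigma\le\min\{v^{1-q'}+m_1^{1-q'},m_0^{1-q'}\}$ on $R^+(\gamma)$. Hence
$$a_q(R^-(\gamma),R^+(\gamma))\le
2^q\min\big\{\max\{\alpha,m_0\},m_1\big\}
\min\big\{\max\{\beta,m_1^{-1}\},m_0^{-1}\big\}.$$
The product of the two minima is at most $1$ if $\alpha\le m_0$ or
$\beta\le m_1^{-1}$. Otherwise it is at most
$\alpha\beta\le[\omega_k]_{A_q^+(\gamma)}$.
\end{proof}

\section{Weighted Norm Inequalities on Arbitrary Spaces}\label{s4}

No geometric assumption is made in this section. Its main result is the
following.

\begin{theorem}\label{thmA}
Let $(X,\rho,\mu)$ be a space of homogeneous type, $q\in(1,\infty)$,
$0\le K_0^p\gamma<\gamma'<1$, and $\omega\in A_q^+(\gamma)$.
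\begin{enumerate}
\item[\rm(i)] There exists $C$, depending only on $K_0$, $C_\mu$, $p$, $q$,
$\gamma$, and $\gamma'$, such that
$$\big\|\wM^{\gamma'+}f\big\|_{L^q(\omega)}
\le C\,[\omega]_{A_q^+(\gamma)}^{1/(q-1)}\|f\|_{L^q(\omega)}$$
for any $f\in L^q(\omega)$. If $\gamma'>2K_0^p\gamma$, the same holds for
$M^{\gamma'+}$.
\item[\rm(ii)] There exists $r\in(1,q)$ such that $\omega\in A_r^+(\gamma')$.
\end{enumerate}
\end{theorem}

The proof requires three auxiliary results. The first one converts the extra
time lag into room in all directions.

\begin{lemma}\label{room}
Let $0\le K_0^p\gamma<\gamma'<1$. There exists $\Lambda>1$ such that, for any
sufficiently small $\varepsilon>0$, any $(x,t)\in Z$, and any $l>0$,
\begin{align}
B_d(z,\varepsilon l)&\subset R^\pm(x,t,\Lambda l,\gamma)
&&\text{for any }z\in R^\pm(x,t,l,\gamma'),\label{room1}\\
R^+(x,t,l,\gamma')&\subset R^+(y,s,\Lambda l,\gamma)
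&&\text{for any }(y,s)\in R(x,t,\varepsilon l).\label{room2}
\end{align}
\end{lemma}

\begin{proof}
Choose $\Lambda>K_0$ with $\gamma\Lambda^p<\gamma'$. For small $\varepsilon$,
we have $K_0(1+\varepsilon)\le\Lambda$, which gives the inclusions in space. We
also have $\gamma\Lambda^p\le\gamma'-\varepsilon^p$ and
$1+\varepsilon^p\le\Lambda^p$, which give the inclusions in time.
\end{proof}

The second result concerns an arbitrary family of pairs of cubes. Its proof
combines the Carleson embedding argument of Sawyer \cite{s1982} with the
weighted maximal function as used by Lerner \cite{l2008}. The enlargement $S^*$
compensates for the displacement between the two cubes.

\begin{proposition}\label{key}
Let $q\in(1,\infty)$ and $A,L\in[1,\infty)$, and let $\omega$ and $\sigma$ be
integrable on bounded sets. Let $\mathcal P$ be a family of pairs $(Q,S)$ of
cubes such that
$$k(Q)=k(S),\qquad Q\subset B_d(z_S,L\ell_S),\qquad
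\omega(Q)\,\sigma(S^*)^{q-1}\le A\,\lambda(Q)^q.$$
Then $T_{\mathcal P}f:=\sup_{(Q,S)\in\mathcal P}\av{|f|}S\one_Q$ satisfies
$\|T_{\mathcal P}f\|_{L^q(\omega)}\le CA^{1/(q-1)}\|f\|_{L^q(\omega)}$, where
$C$ depends only on $K_0$, $C_\mu$, $p$, $q$, and $L$.
\end{proposition}

\begin{proof}
By monotone convergence, we may assume that $\mathcal P$ is finite. Write
$|f|=g\sigma$, so that $\|f\|_{L^q(\omega)}=\|g\|_{L^q(\sigma)}$. Choose
pairwise disjoint measurable sets $E_\pi\subset Q$, $\pi=(Q,S)\in\mathcal P$,
such that $T_{\mathcal P}f=\sum_\pi\av{|f|}S\one_{E_\pi}$. Since
$\lambda(Q)\approx\lambda(S)$,
\begin{align}\label{lin}
\int_Z(T_{\mathcal P}f)^q\omega\lesssim\sum_\pi e_\pi b_S^q,\quad\text{where}\quad
e_\pi:=\omega(E_\pi)\left[\frac{\sigma(S^*)}{\lambda(Q)}\right]^q,\quad
b_S:=\frac1{\sigma(S^*)}\int_Sg\sigma.
\end{align}

\emph{Step 1.} We claim that, for any cube $P$,
\begin{align}\label{carl}
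\sum_{\pi:\,S\preceq P}e_\pi\lesssim A^{q'}\sigma(P^*).
\end{align}
Fix $m\in\nn$ with $L\delta^m\le1$. Only boundedly many pairs in \eqref{carl}
have $k(S)<k(P)+m$, and each of them satisfies
$e_\pi\le A\sigma(S^*)\le A\sigma(P^*)$ by \eqref{nest}. For each of the other
pairs, \eqref{nest} gives $Q\subset P^*$. Let
$M_\omega h:=\sup_Q\one_Q\,\omega(Q)^{-1}\int_Q|h|\omega$, with the supremum
over all cubes. Then, for these pairs,
$$\left[\frac{\sigma(S^*)}{\lambda(Q)}\right]^q
\le A^{q'}\left[\frac{\lambda(Q)}{\omega(Q)}\right]^{q'}
\le A^{q'}\inf_Q\left[M_\omega(\omega^{-1}\one_{P^*})\right]^{q'}.$$
By Doob's inequality, $M_\omega$ has norm at most $q$ on $L^{q'}(\omega)$. Since
the sets $E_\pi$ are disjoint, these pairs contribute at most
$(qA)^{q'}\int_{P^*}\omega^{1-q'}$. This proves \eqref{carl}.

\emph{Step 2.} For $\xi>0$, let $P_j$ be the maximal ones among the cubes $S$ in
\eqref{lin} with $b_S>\xi$. They are disjoint and
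$$\xi\sigma(P_j^*)<\int_{P_j}g\sigma
\le\int_{P_j\cap\{g>\xi/2\}}g\sigma+\frac\xi2\sigma(P_j^*).$$
Together with \eqref{carl}, this yields
$$\sum_{\pi:\,b_S>\xi}e_\pi\lesssim A^{q'}\sum_j\sigma(P_j^*)
\le\frac{2A^{q'}}\xi\int_{\{g>\xi/2\}}g\sigma.$$
Integrating against $q\xi^{q-1}\,d\xi$, we obtain
$\sum_\pi e_\pi b_S^q\lesssim A^{q'}\int_Zg^q\sigma$. Since $q'/q=1/(q-1)$, the
proposition follows from \eqref{lin}.
\end{proof}

The third result is a reverse H\"older inequality with an enlarged set on the
right. We follow the method of \cite{aht2017,hpr2012}.

\begin{lemma}\label{rhi}
Let $q\in(1,\infty)$, $\gamma\in[0,1)$, and $\omega\in A_q^+(\gamma)$. There
exist $\eta,C>0$ such that, for any cube $P$,
$$\av{\sigma^{1+\eta}}P^{1/(1+\eta)}\le C\alpha_P,
\quad\text{where}\quad\alpha_P:=\sigma(P^*)/\lambda(P).$$
\end{lemma}

\begin{proof}
In this proof the constants may depend on $[\omega]_{A_q^+(\gamma)}$. There is
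$L\ge1$ such that each cube $S$ admits a cylinder $R\subset B_d(z_S,L\ell_S)$
with $S^*\subset R^+(\gamma)$. The $A_q^+(\gamma)$ condition and the Jensen
inequality give
$$\alpha_S\lesssim\av\sigma{R^+(\gamma)}\lesssim\av\omega{R^-(\gamma)}^{1-q'}
\le\av{\sigma^{1/2}}{R^-(\gamma)}^2
\lesssim\av{\sigma^{1/2}}{B_d(z_S,L\ell_S)}^2.$$
Let $H_P:=\sup_{S\preceq P}\alpha_S\one_S$ and $S\preceq P$. By \eqref{nest},
we have $B_d(z_S,L\ell_S)\subset P^*$ if $L\ell_S\le\ell_P$, and
$\alpha_S\lesssim\alpha_P$ otherwise. Thus
$H_P\lesssim\alpha_P+[M_{\rm HL}(\sigma^{1/2}\one_{P^*})]^2$, and hence
\begin{align}\label{fw}
\int_PH_P\lesssim\alpha_P\lambda(P).
\end{align}

For $\xi\ge\alpha_P$, the set $\{H_P>\xi\}$ is the disjoint union of the maximal
cubes $S_j\preceq P$ with $\alpha_{S_j}>\xi$. Comparison with the parent of
$S_j$ gives $\alpha_{S_j}\lesssim\xi$, and $H_P=H_{S_j}$ on $S_j$. Applying
\eqref{fw} to each $S_j$, we find $C_2$ such that
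$\int_{\{H_P>\xi\}}H_P\le C_2\,\xi\,\lambda(\{H_P>\xi\})$. Therefore, for
$h,\eta>0$, the finite quantity $I:=\int_PH_P\min\{H_P,h\}^\eta$ satisfies
\begin{align*}
I=\eta\int_0^h\xi^{\eta-1}\int_{\{H_P>\xi\}}H_P\,d\lambda\,d\xi
&\le\alpha_P^\eta\int_PH_P+C_2\eta\int_0^h\xi^\eta\lambda(\{H_P>\xi\})\,d\xi\\
&\le\alpha_P^\eta\int_PH_P+C_2\eta I.
\end{align*}
Take $\eta:=1/(2C_2)$, use \eqref{fw}, and let $h\to\infty$. Since
$\sigma\le H_P$ almost everywhere on $P$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $\Lambda$ and $\varepsilon$ from Lemma \ref{room}. For $l>0$, let $k_l$ be
the least integer such that $3K^2C_1\delta^{k_l}\le\varepsilon l$. Then
$\delta^{k_l}\approx l$ and
\begin{align}\label{small}
S^*\subset B_d(z,\varepsilon l)\qquad\text{whenever }z\in S\in\mathcal D_{k_l}.
\end{align}
Given $R:=R(x,t,l)$, consider the pairs $(Q,S)$ of cubes in $\mathcal D_{k_l}$
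such that $Q$ meets $R^-(\gamma')$ and $S$ meets $R^+(\gamma')$. Their number is
bounded and $\lambda(Q)\approx\lambda(S)\approx\lambda(R)$. By \eqref{small} and
\eqref{room1},
\begin{align}\label{inside}
Q\subset R^-(x,t,\Lambda l,\gamma)\quad\text{and}\quad
S^*\subset R^+(x,t,\Lambda l,\gamma).
\end{align}

Let $\mathcal P$ consist of these pairs for all $R$. By \eqref{inside}, it
satisfies the assumptions of Proposition \ref{key} with $L\approx1$ and
$A\approx[\omega]_{A_q^+(\gamma)}$. Since
$\av{|f|}{R^+(\gamma')}\lesssim\max_S\av{|f|}S$, we have
$\wM^{\gamma'+}f\lesssim T_{\mathcal P}f$. This proves (i) for
$\wM^{\gamma'+}$. If $\gamma'>2K_0^p\gamma$, we apply this result with a lag in
$(K_0^p\gamma,\gamma'/2)$ and use Lemma \ref{basic}(iii).

For (ii), take $\eta$ from Lemma \ref{rhi} and let $r:=1+(q-1)/(1+\eta)$, so
that $\omega^{1-r'}=\sigma^{1+\eta}$. By Lemma \ref{rhi} and \eqref{inside},
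$$a_r(R^-(\gamma'),R^+(\gamma'))
\lesssim\max_{(Q,S)}\av\omega Q\,\av{\sigma^{1+\eta}}S^{\frac{q-1}{1+\eta}}
\lesssim\max_{(Q,S)}\av\omega Q\,\alpha_S^{q-1}\lesssim1,$$
with constants independent of $R$. Thus $\omega\in A_r^+(\gamma')$.
\end{proof}

To match the centered operator without losing a factor of $2$, we write
$\omega\in\dot A_q^+(\gamma)$ if, for some $\varepsilon_0\in(0,1)$,
$$\sup_{(x,t)\in Z,\ l>0}a_q\big(R(x,t,\varepsilon_0l),R^+(x,t,l,\gamma)\big)<\infty.$$

\begin{corollary}\label{cor}
Let $(X,\rho,\mu)$ be a space of homogeneous type, $q\in(1,\infty)$, and
$\omega$ a weight.
\begin{enumerate}
\item[\rm(i)] Let $T\in\{M,\wM\}$. Then $\omega\in A_q^+(\gamma)$ for all
$\gamma\in(0,1)$ if and only if $T^{\gamma+}$ is of weak type for all
$\gamma\in(0,1)$, and if and only if $T^{\gamma+}$ is of strong type for all
$\gamma\in(0,1)$.
\item[\rm(ii)] If $\rho$ is a metric, then there exists
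$\gamma_\omega\in[0,1]$ such that the three statements
$$\omega\in A_q^+(\gamma),\qquad\wM^{\gamma+}\text{ is of weak type},\qquad
\wM^{\gamma+}\text{ is of strong type}$$
are all true for $\gamma\in(\gamma_\omega,1)$ and all false for
$\gamma\in(0,\gamma_\omega)$.
\item[\rm(iii)] Part {\rm(ii)} also holds for $\dot A_q^+(\gamma)$ and
$M^{\gamma+}$, with a possibly different $\gamma_\omega$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem \ref{thmA}(i) and Lemma \ref{basic}(ii) and (iii).

For (ii) and (iii), it suffices to show that any one of the three statements at
a lag $\gamma$ implies all three at every lag $\gamma'\in(\gamma,1)$. In (ii),
this follows from Lemma \ref{basic}(ii) and Theorem \ref{thmA}(i) with $K_0=1$.

In (iii), the weak type of $M^{\gamma+}$ implies
$\omega\in\dot A_q^+(\gamma')$ by \eqref{room2} and Lemma \ref{basic}(ii). Next
let $\omega\in\dot A_q^+(\gamma)$, so that $\omega$ and $\sigma$ are integrable
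on bounded sets. Take $\varepsilon\le\varepsilon_0$ in Lemma \ref{room}, and let
$\mathcal P$ consist of the pairs of cubes $Q,S\in\mathcal D_{k_l}$ such that
$Q\ni(x,t)$ and $S$ meets $R^+(x,t,l,\gamma')$, for some $x$, $t$, and $l$. By
\eqref{small} and \eqref{room1}, $Q\subset R(x,t,\varepsilon_0\Lambda l)$ and
$S^*\subset R^+(x,t,\Lambda l,\gamma)$. Hence Proposition \ref{key} applies, and
$M^{\gamma'+}\lesssim T_{\mathcal P}$ is of strong type. Combining these two
implications through an intermediate lag completes the proof.
\end{proof}

\section{A Characterization of the Independence of the Time Lag}\label{s5}

In this section, we identify the spaces on which no time lag is lost.

\begin{theorem}\label{thmB}
Let $(X,\rho,\mu)$ be a space of homogeneous type, $q\in(1,\infty)$, and
$T\in\{M,\wM\}$. The following five conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] $X$ has the $p$-chain property.
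\item[\rm(ii)] The equivalences \eqref{main} hold for all weights and all
$\gamma_1,\gamma_2,\gamma_3\in(0,1)$.
\item[\rm(iii)] The set of weights for which $T^{\gamma+}$ is of strong type
does not depend on $\gamma\in(0,1)$.
\item[\rm(iv)] $A_q^+(\gamma')=A_q^+(\gamma)$ for one pair
$0<\gamma'<\gamma<1$.
\item[\rm(v)] $A_q^+(\gamma)=\bigcup_{r\in(1,q)}A_r^+(\gamma)$ for one
$\gamma\in(0,1)$.
\end{enumerate}
If they hold, then {\rm(iv)} and {\rm(v)} hold for all lags in $(0,1)$. If they
fail, then, for any $\gamma\in(0,1)$, there exists $\omega\in A_q^+(\gamma)$
such that
\begin{align}\label{strict}
\omega\notin A_r^+(\gamma')\quad\text{whenever}\quad
1<r\le q,\quad0\le\gamma'\le\gamma,\quad(r,\gamma')\ne(q,\gamma).
\end{align}
\end{theorem}

For the sufficiency of the $p$-chain property, we use the following proposition.

\begin{proposition}\label{suff}
Let $X$ have the $p$-chain property, $q\in(1,\infty)$, and $\gamma\in(0,1)$. If
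$\omega\in A_q^+(\gamma)$, or if $M^{\gamma+}$ or $\wM^{\gamma+}$ is of weak
type, then $\omega\in A_q^+(\gamma')$ for any $\gamma'\in(0,1)$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We show that there exists $\Gamma\ge1$ such that, for each
$L\ge1$ and some $C_L<\infty$,
\begin{align}\label{step}
a_q\big(R(y,s,\ell),R(y',s',\ell)\big)\le C_L\quad\text{whenever}\quad
\Gamma\big[\rho(y,y')^p+\ell^p\big]\le s'-s\le L\ell^p.
\end{align}
Write $E:=R(y,s,\ell)$, $E':=R(y',s',\ell)$, and $\tau:=s'-s$. Both
$\rho(y,y')$ and $\ell$ are at most $(\tau/\Gamma)^{1/p}$.

If $\omega\in A_q^+(\gamma)$, let $l^p:=\tau/(1+\gamma)$ and
$R:=R(y,(s+s')/2,l)$. Then $s$ and $s'$ are the midpoints of the time intervals
of $R^-(\gamma)$ and $R^+(\gamma)$. If $\Gamma$ is large in terms of $K_0$, $p$,
and $\gamma$, it follows that $E\subset R^-(\gamma)$ and
$E'\subset R^+(\gamma)$. Since $l^p\le L\ell^p$, these sets have comparable
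measures, and \eqref{step} follows. By Lemma \ref{basic}(ii), this also covers
the case of $\wM^{\gamma+}$.

If $M^{\gamma+}$ is of weak type, let $l^p:=2\tau/(1+\gamma)$. For large
$\Gamma$, we have $E'\subset R^+(x,t,l,\gamma)$ for any $(x,t)\in E$, again with
comparable measures. Lemma \ref{basic}(ii) gives \eqref{step}.

\emph{Step 2.} Let $\eta:=\gamma'/[\Gamma(2K_0)^p]$, and let $N$ be a number of
steps which achieves the ratio $\eta$, as in Lemma \ref{chainlem}(i). Given
$R:=R(x,t,l)$, put $\ell^p:=\gamma'l^p/(\Gamma N)$ and $L:=2\Gamma N/\gamma'$.
Let $(y,s)\in R^-(\gamma')$ and $(y',s')\in R^+(\gamma')$. Since
$\rho(y,y')<2K_0l$, there is a chain $y=y_0,\dots,y_N=y'$ with
$$\sum_{i=1}^N\Gamma\big[\rho(y_{i-1},y_i)^p+\ell^p\big]
\le2\gamma'l^p<s'-s<2l^p=L\ell^p.$$
So we can choose times $s=s_0<\dots<s_N=s'$ such that \eqref{step} applies to
each pair $(y_{i-1},s_{i-1})$, $(y_i,s_i)$. By Lemma \ref{basic}(i),
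$$a_q\big(R(y,s,\ell),R(y',s',\ell)\big)\le C_L^N.$$
Each of $R^\pm(\gamma')$ is covered by boundedly many cylinders of radius $\ell$
centered in it, and their measures are comparable to $\lambda(R)$. Hence
$a_q(R^-(\gamma'),R^+(\gamma'))\lesssim C_L^N$ uniformly in $R$.
\end{proof}

For the necessity, we use weights of the form $\omega(x,t)=e^{\beta t}v(x)$ with
$\beta>0$. Let $R:=R(x,t,l)$, $B:=B(x,l)$, and $s:=\beta l^p$. Integrating in
time and using $(1-e^{-s})/s\approx1/(1+s)$, we find, for $r\in(1,\infty)$ and
$\gamma'\in[0,1)$,
\begin{align}\label{prod}
a_r(\omega;R^-(\gamma'),R^+(\gamma'))
\approx\av vB\,\av{v^{1-r'}}B^{r-1}\,e^{-2\gamma's}(1+s)^{-r},
\end{align}
with constants depending only on $r$ and $\gamma'$. Accordingly, for fixed
$q\in(1,\infty)$ and $\gamma\in(0,1)$, we let
$$\Phi(v,B):=\log\left[\av vB\,\av{v^{1-q'}}B^{q-1}\right]
\quad\text{and}\quad g(s):=2\gamma s+q\log(1+s).$$
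The next lemma provides weights whose $A_q^+(\gamma)$ constant is essentially
attained at a large value of $s$. A chain distance was used as a test function
in a different problem by Murugan \cite{mu2020}.

\begin{lemma}\label{crit}
Assume that $X$ does not have the $p$-chain property. For any $s_*>0$, there
exist $\beta>0$ and a positive Borel function $v$ on $X$, with $\log v$ bounded,
such that
\begin{align}\label{adm}
\Phi(v,B(x,l))\le2+g(\beta l^p)\quad\text{for any }x\in X\text{ and }l>0,
\end{align}
while, for some $x\in X$ and some $l$ with $\beta l^p\ge s_*$,
\begin{align}\label{touch}
\Phi(v,B(x,l))>1+g(\beta l^p).
\end{align}
\end{lemma}

\begin{proof}
The function $g$ is increasing, unbounded, and concave, with $g(0)=0$ and
Lipschitz constant $b:=2\gamma+q$. Also, $\Phi(v,B)$ is at most the oscillation
of $\log v$ on $B$. For $v$ with $\log v$ bounded, let $\beta(v)$ be the least
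$\beta\ge0$ satisfying \eqref{adm}, if there is one.

\emph{Step 1.} If $\beta:=\beta(v)$ exists and is positive, then \eqref{touch}
holds for some ball. Suppose not, and let $\beta'\in(\beta/2,\beta)$. Since
$\Phi(v,\cdot)$ is bounded, there is $l_1$, independent of $\beta'$, such that
\eqref{adm} holds with $\beta'$ for all $l\ge l_1$. For $l<l_1$,
$$\Phi(v,B(x,l))\le1+g(\beta l^p)\le1+g(\beta'l^p)+b(\beta-\beta')l_1^p.$$
Thus \eqref{adm} holds with $\beta'$ close to $\beta$, contrary to minimality.

\emph{Step 2.} Fix $m\in\nn$, and let $N\in\nn$ be large in terms of $m$. There
exist distinct $x_0,y_0\in X$ such that no chain from $x_0$ to $y_0$ with at
most $N$ steps satisfies \eqref{chain}. Let $h:=\rho(x_0,y_0)^p/N$ and
$$\psi(x):=\min\left\{\frac N2,\
\inf\sum_{i=1}^j\left[1+\frac{\rho(z_{i-1},z_i)^p}h\right]\right\},$$
where the infimum is over all $j\ge1$ and all chains $x_0=z_0,\dots,z_j=x$. The
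sets $\{\psi<c\}$ are unions of balls, so $\psi$ is a bounded Borel function.
Moreover,
\begin{align}\label{psi}
\psi(x_0)\le1,\qquad\psi(y_0)=\frac N2,\qquad
|\psi(x)-\psi(y)|\le1+\frac{\rho(x,y)^p}h.
\end{align}
The value at $y_0$ is found by treating $j\le N$ and $j>N$ separately, and the
last inequality by appending one step to a chain.

Let $v_k:=\exp(4^{-k}\psi)$ for $k\in\{0,\dots,m\}$. By \eqref{psi},
$\Phi(v_0,B(x,l))\le2+2l^p/h$, so $\beta_0:=\beta(v_0)\le1/(\gamma h)$. If
$\beta_{k-1}:=\beta(v_{k-1})$ exists, then the Jensen inequality and the
concavity of $g$ give
\begin{align}\label{quarter}
\Phi(v_k,B(x,l))\le\frac14\Phi(v_{k-1},B(x,l))
\le\frac12+g\left(\frac{\beta_{k-1}l^p}4\right).
\end{align}
Hence all $\beta_k:=\beta(v_k)$ exist and $\beta_k\le\beta_{k-1}/4$.

\emph{Step 3.} We bound $\beta_k$ from below. Let $l_0:=2K_0\rho(x_0,y_0)$. The
ball $B_0:=B(x_0,l_0)$ contains $B(x_0,h^{1/p})$, on which $\psi\le3$, and
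$B(y_0,h^{1/p})$, on which $\psi\ge N/2-2$. Each of these two balls has measure
at least $C^{-1}N^{-n/p}\mu(B_0)$, where $C$ depends only on $K_0$ and $C_\mu$.
Therefore, if $N$ is large enough, then, for all $k\le m$,
$$\Phi(v_k,B_0)\ge4^{-k}\left(\frac N2-5\right)-q\log\big(CN^{n/p}\big)
\ge2+4^{-k}\frac N4.$$
On the other hand, $\Phi(v_k,B_0)\le2+b\beta_kl_0^p=2+b\beta_k(2K_0)^pNh$. Thus
$4^k\beta_k\ge c_0/h$, where $c_0:=[4b(2K_0)^p]^{-1}$ is independent of $m$.

\emph{Step 4.} By Steps 2 and 3,
$$\prod_{k=1}^m\frac{\beta_{k-1}}{4\beta_k}=\frac{\beta_0}{4^m\beta_m}
\le\frac1{c_0\gamma}.$$
Choose $k$ with $\beta_{k-1}/(4\beta_k)\le(c_0\gamma)^{-1/m}$, and let $v:=v_k$
and $\beta:=\beta_k$. Then \eqref{adm} holds, and Step 1 gives a ball $B(x,l)$
satisfying \eqref{touch}. Comparing \eqref{touch} with \eqref{quarter}, we get
$$\frac12<g\left(\frac{\beta_{k-1}l^p}4\right)-g(\beta l^p)
\le b\,\beta l^p\left[(c_0\gamma)^{-1/m}-1\right].$$
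The last bracket tends to $0$ as $m\to\infty$. Hence $\beta l^p\ge s_*$ if $m$
is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Assume (i). By Proposition \ref{suff}, each statement in \eqref{main} implies
that $\omega\in A_q^+(\gamma)$ for all $\gamma\in(0,1)$. By Corollary
\ref{cor}(i), this in turn implies each statement in \eqref{main}. So (ii)
holds, and (iv) holds for all lags. Moreover, $\omega\in A_q^+(\gamma)$ implies
$\omega\in A_q^+(\gamma/(2K_0^p))$. Theorem \ref{thmA}(ii) then gives (v) for
all lags.

Clearly, (ii) implies (iii). Assume (iii), choose $\gamma\in(0,1/(2K_0^p))$, and
let $\omega\in A_q^+(\gamma)$. By Theorem \ref{thmA}(i), $T^{\gamma''+}$ is of
strong type for some $\gamma''\in(0,1)$, and hence for all of them. By Corollary
\ref{cor}(i), $\omega\in A_q^+(\gamma/2)$. Thus (iv) holds.

Finally, assume that (i) fails and fix $\gamma\in(0,1)$. For $j\in\nn$, take
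$v$, $\beta$, and $B(x,l)$ from Lemma \ref{crit} with $s_*:=j$. Let
$\omega_j(y,t):=e^{\beta t}v(y)$ and $R_j:=R(x,0,l)$. By \eqref{prod} and
\eqref{adm}, $\sup_j[\omega_j]_{A_q^+(\gamma)}<\infty$. Let $r$ and $\gamma'$ be
as in \eqref{strict}. Since
$\av{v^{1-r'}}B^{r-1}\ge\av{v^{1-q'}}B^{q-1}$, \eqref{prod} and \eqref{touch}
give
$$a_r\big(\omega_j;R_j^-(\gamma'),R_j^+(\gamma')\big)
\gtrsim e^{2(\gamma-\gamma')j}(1+j)^{q-r}\to\infty\quad\text{as }j\to\infty.$$
Let $\omega$ be a stacking of the weights $\omega_j$ with
$R_j\subset X\times I_j$. By Lemma \ref{stack}, $\omega\in A_q^+(\gamma)$. Since
$a_r$ is unchanged by constant factors and by translations in time, $\omega$
satisfies \eqref{strict}. As $\gamma$ was arbitrary, both (iv) and (v) fail.
Theorem \ref{thmB} is proved.
\end{proof}

\begin{remark}\label{rect}
The operator in \cite[Theorem 6.8]{kmyz} is
$$\mathcal M^{\gamma+}f(x,t):=\sup_{k\in\zz}\ \sup_{Q\ni x}\
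\av{|f|}{Q\times(t+\gamma\delta_0^{kp},\,t+\delta_0^{kp})},$$
where $Q$ runs over the cubes of generation $k$ of the adjacent dyadic systems
of $X$, with parameter $\delta_0$, constructed in \cite[Section 4]{hk2012}. For
some $c>0$, each ball of radius $c\delta_0^k$ lies in such a cube. Corollary
\ref{cor}(i) and Theorem \ref{thmB} also hold for $T=\mathcal M$.

Indeed, $\mathcal M^{\gamma+}\lesssim M^{c'\gamma+}$ and
$M^{\gamma+}\lesssim\mathcal M^{c'\gamma+}$ for some $c'\in(0,1)$ by
\cite[Proposition 5.12]{kmyz}, whose proof does not use the monotone geodesic
property. So we only have to derive \eqref{step} from the weak type of
$\mathcal M^{\gamma+}$. Let $G$ be the union of the middle thirds of the
intervals $(\gamma\delta_0^{kp},\delta_0^{kp})$, $k\in\zz$. If $\tau\in G$ and
$\Gamma$ is large, then one cube of the corresponding generation contains
$B(y,\ell)\cup B(y',\ell)$, and Lemma \ref{basic}(ii) gives \eqref{step} as
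before. Large consecutive integer multiples of an interval overlap. Hence there
is $m_0$ such that every $\tau>0$ satisfies $\tau/m\in G$ for some integer
$m\le m_0$. Using $m$ equal steps in time and Lemma \ref{basic}(i), we obtain
\eqref{step} in general, with $m_0\Gamma$ in place of $\Gamma$.
\end{remark}

\section{Sharpness at the Critical Time Lag}\label{s6}

In this last section, we show that the results of Section \ref{s4} do not extend
to the endpoint. Let $\mathbb Q_2$ be the field of $2$-adic numbers. We equip
$\mathbb Q_2^m$ with the maximum $|\cdot|$ of the $2$-adic absolute values of
the coordinates, so that $|x-y|$ is an ultrametric with values in
$\{0\}\cup2^{\zz}$. A \emph{cell of size $2^j$} is a set $\{y:|y-x|\le2^j\}$.
The Haar measure $\mu$ gives it mass $2^{mj}$.

\begin{theorem}\label{thmC}
Let $p\in(0,\infty)$ and $q\in(1,\infty)$.
\begin{enumerate}
\item[\rm(i)] Let $K_0\ge1$, $\gamma>0$, and $\gamma':=K_0^p\gamma<1$. There
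exist a space of homogeneous type with quasi-triangle constant $K_0$ and
$\omega\in A_q^+(\gamma)$ such that $\wM^{\gamma'+}$ is not of weak type.
\item[\rm(ii)] Let $X:=\mathbb Q_2$, $\gamma\in(0,1)$, and $T\in\{M,\wM\}$.
There exists a weight for which $T^{\gamma+}$ is of weak type but not of strong
type.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of {\rm(i)}]
\emph{Step 1. The space.} Let $X:=\mathbb Q_2^m$ with $m>\max\{q,q'\}$, and fix
$j_0\in\nn$ with $2^{-j_0}<1/(2K_0)$. For $k>j_0$, take pairwise disjoint cells
$G_k$ of size $1$, and cells $U_k,V_k\subset G_k$ of size $2^{-j_0}$ at distance
$1$ from each other. Split them into cells $U_{k,i}$ and $V_{k,i}$ of size
$2^{-k}$, where $1\le i\le2^{m(k-j_0)}$. Let
$$\rho(x,y):=\rho(y,x):=l_k:=\frac{1-2^{-k}}{K_0}
\quad\text{if }x\in U_{k,i}\text{ and }y\in V_{k,i},$$
and $\rho(x,y):=|x-y|$ for all other pairs. Then $\rho(x,y)\le|x-y|$, and the
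two are comparable.

We check that $\rho(x,y)\le K_0[\rho(x,z)+\rho(z,y)]$. This is clear if neither
distance on the right was modified. By symmetry, we may otherwise assume that
$x\in U_{k,i}$ and $z\in V_{k,i}$. If $y\in U_{k,i}\cup V_{k,i}$, then
$\rho(x,y)\le l_k=\rho(x,z)$. If not, then $\rho(z,y)=|z-y|>2^{-k}$ and
$$\rho(x,y)\le\max\{1,|z-y|\}\le K_0l_k+|z-y|.$$

The ball $B(x,l)$ is the cell $\{y:|y-x|<l\}$, except that, if
$l_k<l\le1$ and $x$ lies in one of $U_{k,i}$ and $V_{k,i}$, then the other one
is added. So balls are open and $\mu$ is doubling.

\emph{Step 2. The weights.} Let $\phi_k:=2\gamma$ on the cell of size $1/2$
containing $V_k$, and $\phi_k:=0$ elsewhere. Let $W_k:=2^{mk\min\{1,q-1\}}$.
Define $\omega_k(x,t):=W_k$ if $t>\phi_k(x)$, and $\omega_k(x,t):=1$ otherwise.

Let $R:=R(x,t,l)$. If $l>1$, or if $\phi_k$ is constant on $B(x,l)$, then
$\sup_{R^-(\gamma)}\omega_k\le\inf_{R^+(\gamma)}\omega_k$. In the remaining
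case, $l>l_k$ and $\phi_k=\phi_k(x)$ on $B(x,l)$ outside one cell of size
$2^{-k}$. This cell occupies a fraction at most $C2^{-mk}$ of the ball.
Comparing $\omega_k$ with the constant $\omega_k(x,t)$, we get
$$a_q(\omega_k;R^-(\gamma),R^+(\gamma))
\le\big(1+C2^{-mk}W_k\big)\big(1+C2^{-mk}W_k^{q'-1}\big)^{q-1}\lesssim1.$$
Hence $\sup_k[\omega_k]_{A_q^+(\gamma)}<\infty$.

\emph{Step 3. The lower bound.} Let $l:=(1-2^{-k-1})/K_0\in(l_k,1)$ and
$\varepsilon_k:=\gamma-\gamma'l^p\approx2^{-k}$. Put
$$E:=U_k\times(0,\varepsilon_k)\quad\text{and}\quad
F:=V_k\times(2\gamma-\varepsilon_k,2\gamma).$$
If $k$ is large and $y\in V_{k,i}$, then $R:=R(y,\gamma,l)$ satisfies
$U_{k,i}\times(0,\varepsilon_k)\subset R^-(\gamma')$ and
$F\subset R^+(\gamma')$. As $i$ is arbitrary,
$\wM^{\gamma'+}\one_F\gtrsim\varepsilon_k$ on $E$. Since $\omega_k=W_k$ on $E$
and $\omega_k=1$ on $F$,
$$\varepsilon_k^q\,\frac{\omega_k(E)}{\omega_k(F)}=\varepsilon_k^qW_k
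\approx2^{k(m\min\{1,q-1\}-q)}\to\infty\quad\text{as }k\to\infty.$$
A stacking of the weights $\omega_k$ with $I_k:=[0,2)$ belongs to
$A_q^+(\gamma)$ by Lemma \ref{stack}, and it violates the weak-type inequality.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Let $\kappa:=\gamma$ if $T=M$, and $\kappa:=2\gamma$ if $T=\wM$. Write
$(x,t)\prec(y,s)$ if $s-t>\kappa|x-y|^p$. By the ultrametric inequality, every
set $R^+(\gamma)$ in the definition of $T^{\gamma+}f(z)$ is contained in
$\{z':z\prec z'\}$.

\emph{Step 1. The weights.} Fix $0<\varepsilon\le\min\{\kappa,1-\gamma\}$. For
$N\in\nn$ and $1\le j\le N$, let
\begin{gather*}
u(x,t):=t+\kappa\min\{|x|,2^N\}^p\,\one_{\{|x|>1\}},\qquad
W_j:=2^{j[(1+p)q-1]},\\
E_j:=\{|x|=2^j,\ 0<u<\varepsilon\},\qquad F:=\{|x|\le1\}\times(0,\varepsilon).
\end{gather*}
Let $\omega_N:=W_j$ on $E_j$, $\omega_N:=W_N$ on $\{u\ge\varepsilon\}$, and
$\omega_N:=1$ elsewhere. Then $\omega_N(E_j)\approx2^{j(1+p)q}$.

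We claim that, if $z=(x,t)\prec z'=(y,s)$ and $\omega_N(z)>\omega_N(z')$, then
$z\in\bigcup_jE_j$ and $z'\in F$. Since $|x-y|=\max\{|x|,|y|\}$ when
$|x|\ne|y|$, we always have $u(z)<u(z')$. The inequality
$\omega_N(z')<W_N$ forces $u(z')<\varepsilon$, and then $\omega_N(z)>1$ forces
$z\in E_j$ for some $j$. So $0<u(z')<\varepsilon$. If $|y|=|x|$, then
$z'\in E_j$, which is impossible. If $|y|>1$ and $|y|\ne|x|$, then
$u(z')-u(z)>\kappa|y|^p>\varepsilon$, which is also impossible. Thus $|y|\le1$
and $z'\in F$.

Let $\omega$ be a stacking of the weights $\omega_N$, where $X\times I_N$
contains $F$ and all $E_j$. Denote the translated sets by $F_N$ and $E_{N,j}$.
By the claim and the definition of a stacking, $z\prec z'$ implies
$\omega(z)\le\omega(z')$, unless $z\in E_{N,j}$ and $z'\in F_N$ for some $N$ and
$j$.

\emph{Step 2. The weak type.} If $z\in E_{N,j}$ and a set $R^+(\gamma)$ in the
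definition of $T^{\gamma+}f(z)$ meets $F_N$, then the radius of $R$ exceeds
$2^j$, and so $\lambda(R^+(\gamma))\gtrsim2^{j(1+p)}$. With
$h_N:=\sum_{j=1}^N2^{-j(1+p)}\one_{E_{N,j}}$, Step 1 therefore gives
$$T^{\gamma+}f\lesssim\omega^{-1/q}M_{\rm HL}\big(f\omega^{1/q}\big)
+\sum_Nh_N\int_{F_N}|f|.$$
The first term is of strong type. We have $\omega=c_N$ on $F_N$ and
$\lambda(F_N)\le1$, and summing a geometric series gives
$\omega(\{h_N>\xi\})\lesssim c_N\xi^{-q}$. By the H\"older inequality,
$$\omega\left(\left\{h_N\int_{F_N}|f|>\xi\right\}\right)
\lesssim\xi^{-q}\int_{F_N}|f|^q\omega.$$
The sets $\{h_N>0\}$ are disjoint, and so are the sets $F_N$. Summing over $N$
proves the weak type.

\emph{Step 3. Failure of the strong type.} Let $z\in E_j$ with
$u(z)<\varepsilon/2$. Let the radius decrease to $2^j$ and, if $T=\wM$, let the
top of $R^-(\gamma)$ decrease to the time of $z$. We find that
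$T^{\gamma+}\one_F(z)$ is at least the average of $\one_F$ over
$$\{|y|\le2^j\}\times\big(u(z),\,u(z)+(1-\gamma)2^{jp}\big).$$
This set contains the upper half of $F$. Hence
$T^{\gamma+}\one_{F_N}\gtrsim2^{-j(1+p)}$ on half of $E_{N,j}$, and
$$\int_Z\big(T^{\gamma+}\one_{F_N}\big)^q\omega\gtrsim Nc_N\approx N\omega(F_N).$$
Letting $N\to\infty$ completes the proof.
\end{proof}

\begin{remark}
\begin{enumerate}
\item[(i)] Let $\gamma\in(0,1/2)$. The operators $\wM^{\gamma+}$ and
$M^{2\gamma+}$ lead to the same $\kappa$ in the last proof, so one weight serves
for both if $\varepsilon$ is small. By Lemma \ref{basic}(ii), it belongs to
$A_q^+(\gamma)$, while $M^{2\gamma+}$ is not of strong type. Thus, for metrics,
the range $\gamma'>2\gamma$ for the centered operator in Theorem \ref{thmA}(i)
is optimal as well.
\item[(ii)] Two questions about spaces without the $p$-chain property are not
answered here. We do not characterize the boundedness at the single lag
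$\gamma_\omega$ of Corollary \ref{cor}; by Theorem \ref{thmC}, no one condition
describes both the weak and the strong type there. Nor do we classify the
spaces on which \eqref{main} holds merely for $\gamma_1=\gamma_2=\gamma_3$.
\end{enumerate}
\end{remark}

\end{document}
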